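\documentclass[letterpaper]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\begin{document}
\title{On the bend-number of planar graphs:\\ a short proof that four bends suffice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Four bends suffice}
\institute{}
\maketitle

\begin{abstract}
The \emph{bend-number} of a graph is the least $k$ for which it is the edge intersection graph of grid paths with at most $k$ bends each. Heldt, Knauer and Ueckerdt proved that planar graphs have bend-number at most~$4$ and that a corresponding representation can be computed in linear time. We prove both statements by one elementary induction, which needs neither rectangular duals nor a decomposition into $4$-connected pieces.
\end{abstract}

\section{Introduction}

Golumbic, Lipshteyn and Stern~\cite{GLS} introduced \emph{EPG representations} of graphs. Here each vertex $v$ receives a path $P(v)$ in the square grid, and the edges of the graph are exactly the pairs of vertices whose paths have a grid edge in common. If no path has more than $k$ bends, one speaks of a \emph{$k$-bend representation}. The least $k$ for which $G$ has one is its \emph{bend-number} $b(G)$.

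For planar graphs, Biedl and Stern~\cite{BS} proved $b(G)\le 5$. Heldt, Knauer and Ueckerdt~\cite{HKU} lowered the bound to $4$, by a linear-time construction, and found a planar graph that needs $3$ bends. Their construction splits a triangulation into $4$-connected pieces and represents each piece by touching rectangles. The rectangles are stretched in two rounds and then replaced by paths. Finally, a region is reserved for every face, so that the next piece can be inserted there. We know of no other proof of the bound. Biedl and Pennarun~\cite{BP} reach $3$ bends for plane graphs without separating triangles, using an induction of Gon\c{c}alves, Isenmann and Pennarun~\cite{GIP}, and leave the general case open.

In Theorem~\ref{thm:main} we reprove the upper bound of~\cite{HKU}, including the running time. The whole construction is contained in Lemma~\ref{lem:main}. It draws the paths from top to bottom, and no auxiliary representation of the graph is used. A separating triangle needs no case of its own: its interior ends up in one of the recursive calls.

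Several ingredients are borrowed. Either splitting along a chord or deleting an outer vertex next to a fixed edge is the scheme of Thomassen's proof of $5$-choosability~\cite{Tho}, and is close to canonical orderings~\cite{FPP} and Schnyder woods~\cite{Sch}. Keeping displayed vertices and edges available for later paths is taken from~\cite{HKU}; see also~\cite{GKRU}. Paths with short hooks at their ends, built by induction on triangulated discs, appear in~\cite{BP}. What we add is the invariant of Section~\ref{sec:main} and the step that maintains it.

\section{Preliminaries}

All graphs are finite and simple. We draw paths with horizontal and vertical segments in the real plane. Two paths \emph{overlap} if they share a sub-segment of positive length; crossing and touching do not count. Given finitely many bounded paths, replace the coordinates of their bends and ends by their ranks. This yields grid paths with the same bends, and two of them share a grid edge exactly if they overlapped before.

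A path is \emph{finished} if it is bounded, simple and has at most four bends. It is \emph{open} if it consists of a horizontal segment and an infinite ray going down from the left end of that segment. The ray of an open path $P(v)$ is denoted by $\rho(v)$. A \emph{drawing} assigns finished or open paths to some vertices of a graph, such that the rays lie on distinct lines and only paths of adjacent vertices overlap. An edge is \emph{realized} if the paths of its two vertices overlap. As in~\cite{HKU}, a sub-segment \emph{displays} a vertex $v$ if it lies in $P(v)$ and overlaps no other path. It \emph{displays} an edge $\{v,w\}$ if it lies in $P(v)\cap P(w)$ and overlaps no third path.

A horizontal or vertical line is \emph{unused} if it contains no bend and no end of a path, and hence no segment. A horizontal line is \emph{low} if it lies below all bends and ends. Below a low line every ray displays its vertex, so cutting off a ray there destroys no overlap.

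Suppose that a horizontal sub-segment $s$ displays $v$, and that $w_1,\dots,w_q$ are neighbors of $v$ that have no paths yet. To \emph{hang} them \emph{from $s$} is to give them open paths whose horizontal segments are disjoint pieces of the interior of $s$, in this order from left to right, and whose rays lie on unused lines. This realizes the edges $\{v,w_i\}$ and creates no other overlap.

Finally, let $G$ be a plane triangulation and $a,c_1,\dots,c_k$ a cycle of $G$. The \emph{disc} $D=(a;c_1,\dots,c_k)$ is the subgraph formed by this cycle and everything inside it. Its vertices off the cycle are \emph{inner} vertices. For $k=1$ the disc is just the edge $\{a,c_1\}$. A \emph{chord at $a$} is an edge $\{a,c_i\}$ of $D$ with $1<i<k$.

\section{$4$-bend representations of planar graphs}\label{sec:main}

Fix a plane triangulation $G$. An open path has one bend, so three more may be spent on finishing it. We process a disc $(a;c_1,\dots,c_k)$ by finishing the path of $c_1$, starting some new open paths, and passing to at most three smaller discs. The following invariant describes the drawing before such a step.

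\subsubsection{Invariant $I$:}
Consider a drawing, a disc $D=(a;c_1,\dots,c_k)$ and a horizontal sub-segment $s$ of $P(a)$. The pair $(D,s)$ \emph{satisfies invariant~$I$} if $P(a)$ is finished, the inner vertices of $D$ have no paths, the paths of $c_1,\dots,c_k$ are open with their rays in this order from left to right, and one of the following holds.
\begin{enumerate}[leftmargin=3em,label=(\roman*)]
 \item The sub-segment $s$ runs from $\rho(c_1)$ to $\rho(c_k)$ and displays $a$. All $k$ rays start above $s$, and $\rho(c_2),\dots,\rho(c_k)$ display their vertices below $s$.
 \item The disc $D$ has no chord at $a$, and the bend $p$ of $P(c_1)$ is an interior point of $s$. To the left of $p$ the sub-segment $s$ displays $a$, and to the right of $p$ it displays $\{a,c_1\}$.
\end{enumerate}
We call this the \emph{type} of the pair. In type~(i) with $k=1$, $s$ is a single point.

\begin{lemma}\label{lem:main}
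Let $D=(a;c_1,\dots,c_k)$ and let $(D,s)$ satisfy invariant~$I$. Then one can finish the paths of $c_1,\dots,c_{k-1}$ and add finished paths for the inner vertices of $D$, changing no other path, so that the result is a drawing and
\begin{enumerate}[leftmargin=3em,label=(\alph*)]
 \item no overlap is lost, and every edge of $D$ other than $\{a,c_k\}$ is realized,
 \item everything added lies on $s$, on $\rho(c_2),\dots,\rho(c_k)$, or on lines that were unused at the start.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of vertices of $D$. For $k=1$ there is nothing to do, so let $k\ge2$.

Suppose that $\{a,c_i\}$ is a chord at $a$. Then the type is~(i). Cut $s$ at $\rho(c_i)$, and apply induction to $(a;c_1,\dots,c_i)$ with the left part of $s$. By~(b), the disc $(a;c_i,\dots,c_k)$ with the right part of $s$ is still of type~(i). Apply induction to it as well. This second call realizes $\{a,c_i\}$, and we are done.

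From now on there is no chord at $a$. Put $z=c_1$, and let $j\ge2$ be the largest index for which $\{z,c_j\}$ is an edge of $D$. The next four steps are illustrated in Figs.~\ref{fig:paths} and~\ref{fig:discs}.

\medskip\noindent\emph{Step 1: Finishing $P(z)$.}
Cut off $\rho(z)$ at a low line, and follow this line to the right as far as $\rho(c_j)$.
\begin{itemize}
 \item In type~(i), call the segment just drawn $t$. Go up along $\rho(c_j)$ to $s$, and then left along $s$ to a point $p$ strictly between $\rho(z)$ and $\rho(c_2)$.
 \item In type~(ii), go a little way down along $\rho(c_j)$, and then left until directly below the left end of $s$. Call this last segment $t$. The point $p$ is the one given by the invariant.
\end{itemize}
Now $P(z)$ is a simple path with four bends. Its new segments overlap only $P(c_j)$ and, in type~(i), $P(a)$. In both types $\{a,z\}$ and $\{z,c_j\}$ are realized, and we have reached the same situation:
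\begin{itemize}
 \item The point $p$ is to the left of $\rho(c_2)$. The sub-segment $s$ displays $a$ to the left of $p$, and it displays $\{a,z\}$ immediately to the right of $p$.
 \item The segment $t$ displays $z$ and runs from below the left end of $s$ to $\rho(c_j)$. All rays start above $t$ and display their vertices below $t$.
\end{itemize}
The type plays no further role.

\begin{figure}[tb]
\centering
\newcommand{\common}{%
  \draw[->] (1.4,0.17)--(1,0.17)--(1,-3.2) node[below]{$e_1$};
  \draw[->] (5.4,0.17)--(3,0.17)--(3,-3.2) node[below]{$d$};
  \draw[->] (4.4,-2.17)--(4,-2.17)--(4,-3.2) node[below]{$d_m$};
  \draw[->] (6.6,1.2)--(6.2,1.2)--(6.2,-3.2) node[below]{$c_2$};
  \draw[->] (7.8,1.2)--(7.4,1.2)--(7.4,-3.2) node[below]{$c_j$};
  \draw[->] (9,1.2)--(8.6,1.2)--(8.6,-3.2) node[below]{$c_k$};
  \draw (2,-0.2)--(2,0.2);
  \node at (1,0.55) {$s_1$}; \node at (2.5,0.55) {$s_2$};
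  \node at (4,0.55) {$s_3$}; \node at (4.75,-0.5) {$p$};
  \node at (2,-2.4) {$t_C$}; \node at (6.8,-2.4) {$t_A$};
  \node at (-0.4,0) {$a$}; \node at (-0.4,-2) {$z$};}
\begin{tikzpicture}[scale=0.56,font=\small]
 \begin{scope}
  \draw[gray!60,line width=2pt] (0,0)--(8.6,0);
  \common
  \draw[very thick] (0.4,1.2)--(0,1.2)--(0,-2)--(7.25,-2)--(7.25,-0.17)--(5,-0.17);
  \node at (4.3,-4.7) {type (i)};
 \end{scope}
 \begin{scope}[xshift=10.8cm]
  \draw[gray!60,line width=2pt] (0,0)--(5.8,0);
  \common
  \draw[very thick] (5.8,-0.17)--(5,-0.17)--(5,-1.1)--(7.25,-1.1)--(7.25,-2)--(0,-2);
  \node at (4.3,-4.7) {type (ii)};
 \end{scope}
\end{tikzpicture}
\caption{The drawing after Step~3, with $s$ in gray and $P(z)$ in bold. Overlapping segments are shown slightly apart, and arrows indicate rays.}
\label{fig:paths}
\end{figure}

\medskip\noindent\emph{Step 2: Dividing $D$.}
The edge $\{z,c_j\}$ cuts off the disc
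\[ A=(z;c_2,\dots,c_j). \]
Let $a,d_1,\dots,d_m,c_j$ be the neighbors of $z$ in the remaining disc $(a;z,c_j,\dots,c_k)$, in their order around $z$. They form a path, and $d_1,\dots,d_m$ are inner vertices of $D$ by the choice of $j$. Let $t_A$ be the part of $t$ from $\rho(c_2)$ to $\rho(c_j)$. By Step~1, $(A,t_A)$ is of type~(i).

If $m=0$, then $a,z,c_j$ bound a face of $D$, and $j=k$ because there is no chord at $a$. So $D$ consists of $A$ and the edges $\{a,z\}$ and $\{a,c_k\}$, and induction on $A$ completes the proof.

Let $m\ge1$. Since $d_1$ is adjacent to $a$, there is a largest $i\le m$ such that $d:=d_i$ is adjacent to $a$. Let $z,e_1,\dots,e_q=d$ be the neighbors of $a$ on and inside the triangle $a,z,d$, in their order around $a$. Define the discs
\[ B=(a;d_i,\dots,d_m,c_j,\dots,c_k) \qquad\text{and}\qquad C=(z;e_1,\dots,e_q). \]
Thus $C$ is the triangle $a,z,d$ with its interior, after deletion of $a$. By the choice of $i$, the disc $B$ has no chord at $a$. The edges of $D$ that lie in none of $A$, $B$, $C$ are
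\begin{equation}\label{eq:rest}
 \{a,z\},\qquad \{a,e_1\},\dots,\{a,e_{q-1}\},\qquad \{z,d_{i+1}\},\dots,\{z,d_m\}.
\end{equation}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[scale=0.6,font=\small]
 \coordinate (a) at (0,0); \coordinate (z) at (0,4);
 \coordinate (ck) at (7,0); \coordinate (cj) at (6,4);
 \coordinate (c2) at (1.5,5); \coordinate (c3) at (4.5,5);
 \coordinate (d) at (3,2); \coordinate (dm) at (4.6,2.6);
 \coordinate (e1) at (0.7,2.2); \coordinate (e2) at (1.5,1.7);
 \filldraw[fill=gray!20] (z)--(c2)--(c3)--(cj)--cycle;
 \filldraw[fill=gray!20] (a)--(d)--(dm)--(cj)--(ck)--cycle;
 \filldraw[fill=gray!20] (z)--(e1)--(e2)--(d)--cycle;
 \draw (a)--(z) (a)--(e1) (a)--(e2) (z)--(dm);
 \foreach \v in {a,z,ck,cj,c2,c3,d,dm,e1,e2} \fill (\v) circle (2.5pt);
 \node[left] at (a) {$a$}; \node[left] at (z) {$z=c_1$};
 \node[right] at (ck) {$c_k$}; \node[right] at (cj) {$c_j$};
 \node[above] at (c2) {$c_2$}; \node[below right] at (d) {$d$};
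 \node[below right] at (dm) {$d_m$}; \node at (0.33,2.2) {$e_1$};
 \node at (3,4.5) {$A$}; \node at (4.5,0.9) {$B$}; \node at (1.5,2.4) {$C$};
\end{tikzpicture}
\caption{The division of $D$ in Step~2. The white triangles are faces of $G$.}
\label{fig:discs}
\end{figure}

\medskip\noindent\emph{Step 3: Starting new paths.}
Divide the part of $s$ to the left of $p$ into three sub-segments $s_1,s_2,s_3$, from left to right, so that the common end of $s_2$ and $s_3$ is on an unused vertical line. Give $d$ the open path that begins slightly to the right of $p$, runs left through $s_3$, and then turns down. It overlaps exactly $P(a)$ and $P(z)$. Hang $e_1,\dots,e_{q-1}$ from $s_1$, and hang $d_{i+1},\dots,d_m$ from the part of $t$ below $s_3$. Now $\{z,d\}$ and all edges in~\eqref{eq:rest} are realized. From left to right, the rays of the vertices of $D$ appear in the order
\[ e_1,\dots,e_{q-1},\ d,\ d_{i+1},\dots,d_m,\ c_2,\dots,c_k. \]

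\medskip\noindent\emph{Step 4: Induction.}
Let $t_C$ be the part of $t$ from $\rho(e_1)$ to $\rho(d)$. Step~3 has occupied $t$ only below the interior of $s_3$, so $t_C$ and $t_A$ still display $z$. The rays of $e_1,\dots,e_q$ start above $t$, and each is alone on its line. Moreover, $s_2$ displays $a$, $s_3$ displays $\{a,d\}$, and the two meet at the bend of $P(d)$. Hence
\[ (A,t_A) \text{ and } (C,t_C) \text{ are of type (i)},\qquad (B,s_2\cup s_3) \text{ is of type (ii)}. \]
All three discs have fewer vertices than $D$. Apply induction to $A$, then to $C$, and then to $B$. The first two calls do not spoil the invariant of a later pair. Indeed, they leave the paths of $c_j$ and $d$ open, and by~(b) they add only on $t_A$ or $t_C$, on rays of their own disc, and on unused lines. The discs $A$ and $C$ have no ray in common, and type~(ii) does not ask any ray to display its vertex.

Afterwards all paths of $D$ except $P(c_k)$ are finished. The three calls realize all edges of $A$, $C$ and $B$ except possibly $\{z,c_j\}$, $\{z,d\}$ and $\{a,c_k\}$. The first two of these and the edges in~\eqref{eq:rest} were realized in Steps~1 and~3, and rays are only ever cut at low lines. This gives~(a). Since $t$ and all new rays lie on lines that were unused at the start, (b) holds as well.
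\end{proof}

It remains to start the induction and to bound its cost.

\begin{theorem}[Heldt, Knauer, Ueckerdt~\cite{HKU}]\label{thm:main}
Every planar graph has bend-number at most $4$, and a $4$-bend representation of it can be computed in linear time.
\end{theorem}

\begin{proof}
We may assume that the graph has at least three vertices. Embed it and add edges to obtain a triangulation, which takes linear time by standard methods~\cite{HT,FPP}. As in~\cite{BP}, subdivide each added edge, and then put a new vertex into each face and join it to all vertices of that face. The result is a triangulation $G$ of linear size that contains the given graph as an induced subgraph. So it suffices to represent $G$.

Let $a,c_1,c_2$ be the outer triangle of $G$. Draw $P(a)$ as a horizontal segment and hang $c_1,c_2$ from it; this realizes $\{a,c_2\}$. The disc $(a;c_1,c_2)=G$, together with a short sub-segment of $P(a)$ around the bend of $P(c_1)$, is of type~(ii). Apply Lemma~\ref{lem:main}, cut off $\rho(c_2)$ at a low line, and pass to ranks. This is a $4$-bend representation of $G$.

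For the running time, note that only the order of the coordinates matters. We keep the horizontal and the vertical lines in two linked lists and number them at the end. A new horizontal line always goes to the bottom. A new vertical line is always wanted between two known lines, and is inserted directly next to one of them. Each vertex causes $\mathcal{O}(1)$ insertions.

A disc is stored by $a$, $c_1$, $c_k$, its sense of rotation, $s$ and the type. In addition, each $c_i$ with $i<k$ has a pointer to $c_{i+1}$, which is set when $c_i$ receives its open path and never changes. We also orient $G$ with out-degrees at most $5$, by repeatedly deleting a vertex of degree at most $5$. Then the edge between two given vertices, if there is one, is found in constant time. Three searches remain.
\begin{itemize}
 \item In type~(i), walk around $a$ from $c_1$ to the next neighbor that has a path. Either this is $c_k$, or it gives a chord whose first disc has no chord at $a$ and need not be searched again. A vertex plays the role of $a$ in type~(i) only in the discs $A$ and $C$ created when it is finished, and in the parts into which chords split them. So these walks visit each edge at $a$ at most twice in total.
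 \item To find $d_1,\dots,d_m,c_j$, walk around $z$ from $a$ to the next neighbor that has a path. Adjacency tests with $a$ then give $d$. This takes time $\mathcal{O}(\deg z)$, and each vertex plays the role of $z$ at most once.
 \item To find $e_1,\dots,e_q$, walk around $a$ from $z$ to $d$. The cost is charged to these vertices, which now receive their paths.
\end{itemize}
Every call with $k\ge2$ either splits along a new chord or finishes a path, so the number of calls is linear too. Hence the total time is linear.
\end{proof}

\section{Conclusions}

Every path finished in Lemma~\ref{lem:main} has three horizontal and two vertical segments, so the construction as it stands does not go below four bends. The maximum bend-number of planar graphs is $3$ or $4$. Heldt, Knauer and Ueckerdt~\cite{HKU} conjecture that it is $4$, whereas Biedl and Pennarun~\cite{BP} suspect that it is $3$. Can the last segment in Step~1 be saved by a different invariant?

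\end{document}
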